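\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\DD}{{\mathbb D}}
\newcommand{\FF}{{\mathbb F}}
\newcommand{\XX}{{\mathbb X}}
\newcommand{\E}{{\mathscr E}}
\newcommand{\HB}{{\mathscr H}}
\newcommand{\ga}{\gamma}
\newcommand{\Ga}{\Gamma}
\newcommand{\bs}{\backslash}
\newcommand{\bigO}{\operatorname{O}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\PGL}{\operatorname{PGL}}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\haar}{\operatorname{Haar}}
\newcommand{\weakstar}{\overset{*}\rightharpoonup}

\title[Common perpendiculars by averaging over edges]
{Common perpendiculars in regular trees:\\ a proof by averaging over edges}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the theorem of
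Broise-Alamichel, Parkkonen and Paulin on the equidistribution of
common perpendiculars between subtrees of a regular tree under an
arbitrary lattice. One identity between sums of squares yields both
the convergence and, for geometrically finite lattices, the exponential
error term. No ergodic theory, spectral theory or Markov chain theory
is used.

\medskip
\noindent{\sc Résumé.} Le théorème d'équidistribution des
perpendiculaires communes de Broise-Alamichel, Parkkonen et Paulin,
terme d'erreur compris, est redémontré pour les arbres réguliers à
partir d'une identité élémentaire entre sommes de carrés.
\end{abstract}

\maketitle

\section*{Version française abrégée}

Fixons un réseau $\Ga$ d'un arbre $(q+1)$-régulier, respectant la
bipartition des sommets, et deux sous-arbres $\DD^\pm$. Le théorème
\ref{th:tree} décrit la répartition asymptotique des deux extrémités
des perpendiculaires communes à $\DD^-$ et aux $\ga\DD^+$. Il s'agit du
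résultat principal de \cite{BPP1}, dont la normalisation et la
dépendance en la parité sont précisées.

Le nombre de perpendiculaires de longueur, de début et de fin prescrits
se calcule en appliquant tour à tour deux opérateurs de moyenne à une
fonction sur les arêtes. Chacun conserve la moyenne autour des sommets
d'un type donné, et y multiplie les écarts par $-1/q$. Le carré de la
norme de la fonction baisse donc d'une quantité qui contrôle ces
écarts. Ceux-ci tendent ainsi vers $0$, et la fonction vers une
constante. Une inégalité de Hardy dans les rayons cuspidaux rend cette
convergence exponentielle.

\section{Equidistribution of fractions in local function fields}

By a classical theorem of Mertens, reduced fractions ordered by their
denominators are uniformly distributed in the real line.
Broise-Alamichel, Parkkonen and Paulin \cite{BPP1} obtained function
field versions of this fact, for fractions and for quadratic
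irrationals. All of them come from one geometric theorem on trees. The
purpose of this note is to give an elementary proof of that theorem,
which is Theorem \ref{th:tree} below. We first recall the simplest
application. Throughout, $\Delta_x$ is the Dirac mass at $x$, a
subscript on a group indicates a stabiliser, and $\weakstar$ is
convergence against continuous functions with compact support.

Consider a function field $K$ of genus $g$ in one variable, with field
of constants $\FF_q$ and zeta function $\zeta_K$. Fix a place $v$, with
residue field of order $q_v$, completion $K_v$ and absolute value
$|\cdot|_v=q_v^{-v(\cdot)}$. Write $R_v$ for the ring of elements of $K$
with no pole outside $v$, and $\haar$ for the Haar measure of $K_v$
giving mass $1$ to the closed unit ball.

\begin{theorem}[{\cite[Théorème 1.1]{BPP1}}]\label{th:mertens}
Let $G$ have finite index in $\GL_2(R_v)$. As $s$ tends to infinity
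through the powers of $q_v$,
$$
\frac{(q_v^2-1)(q_v+1)\,\zeta_K(-1)\,[\GL_2(R_v):G]}
{q_v^3\,q^{g-1}\,[\GL_2(R_v)_{(1,0)}:G_{(1,0)}]}\;s^{-2}
\sum_{\substack{(x,y)\in G(1,0)\\ 0<|y|_v\le s}}\Delta_{x/y}
\;\weakstar\;\haar .
$$
On each locally constant function with compact support, the error is
$\bigO(s^{-\kappa})$ for some $\kappa>0$.
\end{theorem}

We deduce this from Theorem \ref{th:tree} at the end of the note. The
other applications in \cite{BPP1} come from other choices of subtrees,
and we do not revisit them.

\section{Equidistribution of common perpendiculars by averaging}

Now let $q\ge2$ be any integer and $\XX$ a $(q+1)$-regular tree. Let $E$
be its set of \emph{unoriented} edges and $V=V_0\sqcup V_1$ the
bipartition of its vertices into two \emph{types}, indexed modulo $2$.
Let $\Ga$ be a lattice of automorphisms of $\XX$ preserving the types.
Being a lattice means (see \cite{BL}) that the vertex stabilisers are
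finite and that
$$
\Vol(\Ga)=\sum_{[x]\in\Ga\bs V}\frac1{|\Ga_x|}<\infty .
$$
As in \cite{BPP1,Pau}, $\Ga$ is \emph{geometrically finite} if
$\Ga\bs\XX$ consists of a finite graph and finitely many cuspidal rays.
Such a ray lifts to consecutive edges $e_0,e_1,\dots$ of $\XX$ such
that, for $k\ge1$, the stabiliser of the common vertex of $e_{k-1}$ and
$e_k$ fixes $e_k$ and permutes transitively the $q$ other edges at this
vertex. This stabiliser is therefore $\Ga_{e_k}$, and
$|\Ga_{e_k}|=q\,|\Ga_{e_{k-1}}|$.

All paths are without backtracking. Fix nonempty proper subtrees
$\DD^-$ and $\DD^+$. Let $\Omega^-$ be the set of finite or infinite
paths $(x_0,x_1,\dots)$ with $x_0\in\DD^-$ and $x_1\notin\DD^-$. Let
$\Omega^+$ be the set of finite or infinite paths $(\dots,y_1,y_0)$ with
$y_0\in\DD^+$ and $y_1\notin\DD^+$. We parametrise them so that $x_0$
and $y_0$ are visited at time $0$, and extend them by constants. Then
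$\Omega^\pm$ are closed subsets of the space of generalised geodesics
used in \cite{BPP1}, so convergence of measures on them is the same as
convergence on that space.

The \emph{cylinder} $[\omega]$ of a finite path $\omega\in\Omega^\pm$
consists of $\omega$ and all its extensions in $\Omega^\pm$. It is
compact and open. Since $\omega$ has $q$ extensions by one edge, there
is a unique measure $\sigma_\pm$ on $\Omega^\pm$ such that
$$
\sigma_\pm([\omega])=q^{-k}\quad\text{for every $\omega$ of length $k\ge1$}.
$$
It is carried by the infinite paths.

For $\ga\in\Ga$, put $\lambda_\ga=d(\DD^-,\ga\DD^+)$. If
$\lambda_\ga>0$, the \emph{common perpendicular} is the shortest path
from $\DD^-$ to $\ga\DD^+$. We write it $\alpha^-_\ga$ when it is
parametrised to start at time $0$, and $\alpha^+_\ga$ when it is
parametrised to end at time $0$. For integers $t\ge1$, define a locally
finite measure on $\Omega^-\times\Omega^+$ by
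$$
\mu_t=c_\Ga\,q^{-t}\sum_{\substack{\ga\in\Ga\\0<\lambda_\ga\le t}}
\Delta_{\alpha^-_\ga}\otimes\Delta_{\ga^{-1}\alpha^+_\ga},
\qquad
c_\Ga=\frac{(q^2-1)(q+1)}{2q^2}\,\Vol(\Ga).
$$
Finally, let $w_t(\rho^-,\rho^+)$ equal $q$ if
$t-d(\rho^-(0),\rho^+(0))$ is even, and $1$ if it is odd.

\begin{theorem}\label{th:tree}
As $t\to+\infty$, we have
$$
\mu_t-w_t\;\sigma_-\otimes\sigma_+\;\weakstar\;0 .
$$
If $\Ga$ is geometrically finite, there is $\kappa>0$, depending only on
$\Ga$, such that the left side is $\bigO(q^{-\kappa t})$ on each locally
constant function with compact support.

For every subgroup $H$ of $\Ga_{\DD^+}$, the same holds on
$\Omega^-\times(H\bs\Omega^+)$, with the sum taken over $\Ga/H$ and
$\sigma_+$ replaced by its quotient measure.
\end{theorem}

This is the main result of \cite[Théorème 2.1]{BPP1} together with its
error term. The local finiteness assumed there for the translates of
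$\DD^\pm$ is not needed. The formula printed in that announcement
cannot be read literally in general, and the statement above adjusts it
in three ways.
\begin{enumerate}
\item A parity factor such as $w_t$ is unavoidable. For two horoballs,
all positive $\lambda_\ga$ have the same parity, so the sum changes only
at every other step while $q^{-t}$ changes at each step.
\item Above a vertex at which $j$ edges leave $\DD^\pm$, the measure
$\sigma_\pm$ is $j/q$ times the probability measure described in
\cite{BPP1}. The two agree for horoballs.
\item The second Dirac mass is at $\ga^{-1}\alpha^+_\ga$, which depends
on $\ga$ and not only on its coset. The sum over $\Ga/\Ga_{\DD^+}$ in
\cite{BPP1} is the case $H=\Ga_{\DD^+}$ of the last assertion.
\end{enumerate}

\subsection*{Earlier work}
The proof announced in \cite{BPP1} and given in \cite{BPP2} rests on
mixing of the geodesic flow for the Bowen--Margulis measure, and on
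exponential mixing (see also \cite{Kwo}) for the error term. It extends
to nonregular trees and Gibbs measures, which we do not treat. The
closest approach to ours is that of Ciobotaru, Finkelshtein and Sert
\cite[Theorems E and F]{CFS}. They equidistribute spheres and count
lattice points by means of a Markov chain on the edges of the quotient,
using positive recurrence and geometric ergodicity. For finite
quotients, Douma \cite{Dou} treats spherical arcs and tubes by spectral
decomposition. Thus the passage to non-backtracking averages is known,
and Proposition \ref{pr:av} is in substance a convergence theorem for
such a chain.

The simplification lies in the direct proof of that proposition, where
the single inequality \eqref{eq:key} replaces those theories. Its
ingredients have precedents. The operators $qT_0,qT_1$ below are those
of Hashimoto \cite{Has}. Telescoping squared norms is the device of
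Kakutani and Halperin for alternating projections \cite{Hal}.
Anantharaman \cite{Ana} used a Dirichlet form to show that, given a
spectral gap, two non-backtracking steps contract. The estimate in the
cusps is a discrete Hardy inequality; see \cite{BeL} for spectral gaps
of tree lattices.

\subsection*{Averaging over edges}
In what follows, functions on $E$ are real, bounded and
$\Ga$-invariant. We integrate them for the measure $m$ on $\Ga\bs E$
giving mass $1/|\Ga_e|$ to the class of $e$, and $\|\cdot\|$ is the norm
of $L^2(m)$. Each edge has one endpoint $x$ in $V_i$, and the
$\Ga_x$-orbit of this edge $e$ has $|\Ga_x|/|\Ga_e|$ elements. Hence,
for $i=0,1$,
\begin{equation}\label{eq:star}
\int f\,dm=\sum_{[x]\in\Ga\bs V_i}\frac1{|\Ga_x|}\sum_{e\ni x}f(e).
\end{equation}
Taking $f=1$ and adding the two formulas shows that $m$ has finite total
mass $M=\frac{q+1}2\Vol(\Ga)$. In particular $c_\Ga=(1-q^{-2})M$.

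Let $T_if(e)$ be the mean of $f$ over the $q$ edges other than $e$
through the endpoint of $e$ in $V_i$. The operator $T_i$ fixes constants
and does not increase the supremum norm.

\begin{proposition}\label{pr:av}
Given $f_0$, define $f_{n+1}=T_nf_n$. For every edge $a$,
$$
\lim_{n\to\infty} f_n(a)=\frac1M\int f_0\,dm .
$$
If $\Ga$ is geometrically finite, the error is $\bigO(q^{-\kappa n})$
for some $\kappa\in(0,1)$ depending only on $\Ga$.
\end{proposition}

\begin{proof}
Subtracting a constant, we assume $\int f_0\,dm=0$. Put
$\E=\E_0+\E_1$, where
$$
\E_i(f)=\sum_{[x]\in\Ga\bs V_i}\frac1{|\Ga_x|}
\sum_{\{e,e'\}\,:\;e,e'\ni x}\big(f(e)-f(e')\big)^2 .
$$
Joining any two edges $a,e$ by a chain of adjacent edges gives a
constant $C_{a,e}$, independent of $f$, such that
\begin{equation}\label{eq:chain}
\big(f(a)-f(e)\big)^2\le C_{a,e}\,\E(f).
\end{equation}

Let $u_0,\dots,u_q$ be the values of $f$ around a vertex of $V_i$, and
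$S$ their sum. The operator $T_i$ replaces $u_j$ by $(S-u_j)/q$. So it
preserves $S$ and multiplies each difference $u_j-u_k$ by $-1/q$. Since
$(q+1)\sum_j u_j^2=S^2+\sum_{j<k}(u_j-u_k)^2$, formula \eqref{eq:star}
gives $\int T_if\,dm=\int f\,dm$ and
$$
\|f\|^2-\|T_if\|^2=\frac{q-1}{q^2}\,\E_i(f)=(q-1)\,\E_i(T_if).
$$
Use the last expression for the step from $f_{n-1}$ to $f_n$, and the
middle one for the step from $f_n$ to $f_{n+1}$. Adding, we get
\begin{equation}\label{eq:key}
\|f_{n-1}\|^2-\|f_{n+1}\|^2\ \ge\ q^{-2}\,\E(f_n).
\end{equation}
The sequence $\|f_n\|$ is nonincreasing, hence convergent, so
$\E(f_n)\to0$. By \eqref{eq:chain} and dominated convergence,
$$
Mf_n(a)=\int\big(f_n(a)-f_n(e)\big)\,dm(e)\longrightarrow0 .
$$

Now suppose that $\Ga$ is geometrically finite. We claim that there is
$C>0$ such that $\|f\|^2\le C\,\E(f)$ whenever $\int f\,dm=0$. Fix an
edge $e_*$ and put $h=f-f(e_*)$. Then $\|f\|\le\|h\|$ and $\E(h)=\E(f)$.
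By \eqref{eq:chain}, any fixed finite set of edges contributes
$\bigO(\E(f))$ to $\|h\|^2$. It remains to bound, on each cuspidal ray,
the finite quantity $N^2=\sum_{k\ge0}m(e_k)h(e_k)^2$. We have
$$
m(e_k)=q^{-1}m(e_{k-1}),\qquad
\sum_{k\ge1}m(e_k)\big(h(e_k)-h(e_{k-1})\big)^2\le\E(f).
$$
Writing $h(e_k)=\big(h(e_k)-h(e_{k-1})\big)+h(e_{k-1})$ for $k\geq1$, the
triangle inequality gives
$$
N\le m(e_0)^{1/2}|h(e_0)|+\E(f)^{1/2}+q^{-1/2}N .
$$
Thus $N^2=\bigO(\E(f))$, and the claim follows.

Since $\|f_{n+1}\|^2\le\|f_n\|^2\le C\,\E(f_n)$, inequality
\eqref{eq:key} now yields
$$
\big(1+(Cq^2)^{-1}\big)\,\|f_{n+1}\|^2\le\|f_{n-1}\|^2 .
$$
So $\|f_n\|$ decays exponentially, and so does
$|f_n(a)|\le|\Ga_a|^{1/2}\|f_n\|$.
\end{proof}

\subsection*{Proof of Theorem \ref{th:tree}}
A locally constant function with compact support on
$\Omega^-\times\Omega^+$ depends only on boundedly many edges of each
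path. The singleton of a finite path is its cylinder minus $q$ smaller
cylinders. Such a function is therefore a linear combination of
indicator functions of products of cylinders. Every continuous function
with compact support is a uniform limit of such combinations, supported
in a fixed finite union of these products. So, for the first two
assertions, it suffices to estimate $\mu_t([\omega^-]\times[\omega^+])$
for
$$
\omega^-=(x_0,\dots,x_k)\in\Omega^-,\qquad
\omega^+=(y_l,\dots,y_0)\in\Omega^+ .
$$
Let $a$ be the last edge of $\omega^-$ and $b$ the first edge of
$\omega^+$, and number the types so that $y_l\in V_0$. The function
$f_0(e)=\#\{\ga\in\Ga:\ga b=e\}$ equals $|\Ga_b|$ on the orbit of $b$
and vanishes elsewhere, so $\int f_0\,dm=1$.

Let $A_\lambda$ be the number of $\ga\in\Ga$ whose common perpendicular
has length $\lambda$, begins with $\omega^-$ and ends with
$\ga\omega^+$. It is finite, and it vanishes unless
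$\lambda\equiv d(x_0,y_0)$ modulo $2$. Assume this congruence and that
$n=\lambda-k-l+1$ is positive. We show that
\begin{equation}\label{eq:count}
A_\lambda=q^nf_n(a).
\end{equation}

Consider the $q^n$ extensions of $\omega^-$ by $n$ edges. Their last
edges are distinct. By the congruence, their penultimate vertices have
the type of $y_l$. If $\ga$ is counted by $A_\lambda$, then $\ga b$ is
one of these last edges. Conversely, suppose that an extension ends with
$\ga b$. As $\ga$ preserves types, this edge is crossed from $\ga y_l$
to $\ga y_{l-1}$. Continuing along $\ga\omega^+$ gives a path of length
$\lambda$ whose first edge leaves $\DD^-$ and whose last edge enters
$\ga\DD^+$. In a tree, every path from $\DD^-$ to $\ga\DD^+$ contains
this one, so it is the common perpendicular.

Hence $A_\lambda$ is the sum of $f_0$ over the last edges of the
extensions. The $n$ added edges are chosen successively at vertices of
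types $n-1,\dots,1,0$. This sum is therefore
$q^n\,T_{n-1}\cdots T_0f_0(a)$, which proves \eqref{eq:count}.

By Proposition \ref{pr:av}, we obtain
$A_\lambda=q^{\lambda-k-l+1}(M^{-1}+\operatorname{o}(1))$ for $\lambda$
of the right parity. Let $t'$ be whichever of $t$ and $t-1$ has this
parity. Summing the geometric progression of ratio $q^2$ and using
$c_\Ga=(1-q^{-2})M$, we find
$$
\mu_t([\omega^-]\times[\omega^+])
=c_\Ga\,q^{-t}\sum_{\lambda\le t'}A_\lambda
=q^{t'+1-t}\,q^{-k}\,q^{-l}+\operatorname{o}(1).
$$
The factor $q^{t'+1-t}$ is the value of $w_t$ on
$[\omega^-]\times[\omega^+]$, so this is the required limit. If $\Ga$ is
geometrically finite, the error is
$\bigO\big(q^{-t}\sum_{\lambda\le t}q^{(1-\kappa)\lambda}\big)
=\bigO(q^{-\kappa t})$.

For the last assertion, let $\chi=\sum_b|H_b|^{-1}\mathbf 1_{[b]}$,
where $b$ runs over representatives of the $H$-orbits of paths of length
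$1$ in $\Omega^+$. Then $\sum_{h\in H}\chi(h\rho)=1$ for all
$\rho\in\Omega^+$, and the quotient measure of $\sigma_+$ is by
definition the image of $\chi\sigma_+$. Given a test function $\psi$ on
$\Omega^-\times(H\bs\Omega^+)$, apply what precedes to the compactly
supported function $\psi(\rho^-,H\rho^+)\chi(\rho^+)$. Since
$\alpha^\pm_{\ga h}=\alpha^\pm_\ga$ for $h\in H$, its sum over $\Ga$ is
the sum of $\psi$ over $\Ga/H$. \qed

\subsection*{Proof of Theorem \ref{th:mertens}}
We return to the notation of Section 1 and follow the deduction
sketched in \cite{BPP1}. It uses these standard facts (see
\cite[Chapter II]{Ser} and \cite{BPP2}).
\begin{itemize}
\item The Bruhat--Tits tree, whose vertices are the balls of $K_v$, is
$(q_v+1)$-regular. The group $\PGL_2(R_v)$ is a type-preserving
geometrically finite lattice of it, with
$\Vol(\PGL_2(R_v))=2\zeta_K(-1)$.
\item The balls of radius at least $1$ span a horoball $\HB$. If
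$\ga\in\GL_2(R_v)$ has first column $(x,y)$, then $\HB$ and $\ga\HB$ are
disjoint exactly when $|y|_v>1$. Their common perpendicular then
descends from the ball of centre $x/y$ and radius $1$ to the one of
radius $|y|_v^{-2}$.
\item The quotient $K_v/R_v$ is compact, of Haar measure $q^{g-1}$.
\end{itemize}

Take $\DD^\pm=\HB$. Cylinders of length $k$ correspond to balls of
radius $q_v^{-k}$, so $\sigma_\pm$ correspond to $\haar$. Let $Z$ be the
group of scalar matrices in $G$, let $\Ga=G/Z$, and let $H=G_{(1,0)}$,
which embeds in $\Ga_\HB$. As
$\GL_2(R_v)_{(1,0)}=R_v\rtimes\FF_q^\times$, the space $H\bs\Omega^+$ is
compact. Its total mass $\nu$ and the covolume of $\Ga$ are
$$
\nu=\frac{q^{g-1}\,[\GL_2(R_v)_{(1,0)}:H]}{q-1},\qquad
\Vol(\Ga)=\frac{2\,\zeta_K(-1)\,|Z|\,[\GL_2(R_v):G]}{q-1}.
$$

Apply Theorem \ref{th:tree} with $q_v$ in place of $q$ and with
$q_v^t=s^2$, so that $t$ is even and $w_t=q_v$. Use the test function
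$\mathbf 1_{[\omega]}\otimes1$, where $\omega$ corresponds to a ball $B$
of radius less than $1$. The map $G(1,0)=G/H\to\Ga/H$ is $|Z|$-to-one,
and only finitely many pairs with $x/y\in B$ have $|y|_v$ below a given
bound. Hence
$$
\frac{c_\Ga}{|Z|\,q_v\,\nu}\;s^{-2}\;
\#\big\{(x,y)\in G(1,0):0<|y|_v\le s,\ x/y\in B\big\}
=\haar(B)+\bigO(s^{-2\kappa}).
$$
The constant on the left is the one in Theorem \ref{th:mertens}, and the
indicator functions of these balls span the locally constant functions
with compact support. \qed

\begin{thebibliography}{99}

\bibitem{Ana} N.~Anantharaman, \emph{Some relations between the spectra
of simple and non-backtracking random walks}, arXiv:1703.03852.

\bibitem{BL} H.~Bass and A.~Lubotzky, \emph{Tree lattices}, Progr. Math.
176, Birkhäuser, 2001.

\bibitem{BeL} B.~Bekka and A.~Lubotzky, \emph{Lattices with and lattices
without spectral gap}, Groups Geom. Dyn. 5 (2011), 251--264.

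\bibitem{BPP1} A.~Broise-Alamichel, J.~Parkkonen and F.~Paulin,
\emph{Équidistribution non-archimédienne et actions de groupes sur les
arbres}, arXiv:1607.00153.

\bibitem{BPP2} A.~Broise-Alamichel, J.~Parkkonen and F.~Paulin,
\emph{Equidistribution and counting under equilibrium states in negative
curvature and trees}, Progr. Math. 329, Birkhäuser, 2019;
arXiv:1612.06717.

\bibitem{CFS} C.~Ciobotaru, V.~Finkelshtein and C.~Sert,
\emph{(Non)-escape of mass and equidistribution for horospherical
actions on trees}, Math. Z. 300 (2022); arXiv:1910.14503.

\bibitem{Dou} F.~Douma, \emph{Radial averages on regular and semiregular
graphs}, arXiv:0909.5573.

\bibitem{Hal} I.~Halperin, \emph{The product of projection operators},
Acta Sci. Math. (Szeged) 23 (1962), 96--99.

\bibitem{Has} K.~Hashimoto, \emph{Zeta functions of finite graphs and
representations of $p$-adic groups}, Adv. Stud. Pure Math. 15 (1989),
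211--280.

\bibitem{Kwo} S.~Kwon, \emph{Effective mixing and counting in
Bruhat--Tits trees}, Ergodic Theory Dynam. Systems 38 (2018);
arXiv:1506.04306.

\bibitem{Pau} F.~Paulin, \emph{Groupes géométriquement finis
d'automorphismes d'arbres et approximation diophantienne dans les
arbres}, Manuscripta Math. 113 (2004), 1--23.

\bibitem{Ser} J.-P.~Serre, \emph{Trees}, Springer, 1980.

\end{thebibliography}

\end{document}
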